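\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\AtB}{\mathcal A_{\widetilde B_n}}
\newcommand{\AB}{\mathcal A_{B_n}}

\begin{document}
\title[Virtual poly-freeness in type $\widetilde B_n$]
{A short algebraic proof that the Artin group of type $\widetilde B_n$ is virtually poly-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identifying the two ends of the fork in the Coxeter diagram
$\widetilde B_n$ maps its Artin group onto the Artin group of type
$B_n$. We show, directly from the defining relations, that the kernel
is free. The theorem of Li and Roushon that the Artin group of type
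$\widetilde B_n$ is virtually poly-free follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $K$, and assign a label $m(a,b)\in\{2,3,\dots,\infty\}$
to each unordered pair of distinct elements of $K$. These data
determine the {\it Artin group}
$$\langle K\ |\ \underbrace{aba\cdots}_{m(a,b)}=
\underbrace{bab\cdots}_{m(a,b)}\ \text{ whenever } m(a,b)<\infty\rangle.$$
Imposing also $a^2=1$ for all $a\in K$ gives a {\it Coxeter group}.
When this quotient is a finite or an affine reflection group, one says
that the Artin group has {\it finite} or {\it affine type}.

Throughout, $n\geq 3$. The affine Artin group $\AtB$ has generators
$s_1',s_1,\dots,s_{n-1},t$, with
$$m(s_1',s_2)=3,\qquad m(s_i,s_{i+1})=3\quad (1\leq i\leq n-2),\qquad
m(s_{n-1},t)=4,$$
and all other labels equal to $2$. Its diagram is the following.
$$\xymatrix@R=2pt{
s_1'\ar@{-}[dr]&&&&\\
&s_2\ar@{-}[r]&\cdots\ar@{-}[r]&s_{n-1}\ar@{-}[r]^-{4}&t\\
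s_1\ar@{-}[ur]&&&&}$$
Leaving out $s_1'$ gives the finite type Artin group $\AB$.

By a {\it poly-free} group we mean a group $H$ with a finite chain
$1=H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_k=H$
whose successive quotients are free, of any rank. A group with a
poly-free subgroup of finite index is {\it virtually poly-free}.

Bestvina asked whether Artin groups have the latter property
(\cite{Bes99}, Question 2). For several finite types, $B_n$ among
them, a positive answer goes back to Brieskorn (\cite{Bri73}). Even
Artin groups of FC type are poly-free (\cite{BMP19}, \cite{Wu22}).
Roushon studied the four infinite affine families through orbifold
braid groups in \cite{Rou21}, but Flechsig (\cite{Fle25}) found an
error affecting the types $\widetilde B_n$ and $\widetilde D_n$. Li
and Roushon (\cite{LR24}) then settled the type $\widetilde B_n$.

Their proof is topological. A theorem of Nguyen (\cite{Ngu83}) turns
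the problem into one about the complement of an infinite hyperplane
arrangement. As in \cite{CMS10}, one passes to a finite arrangement,
and the main work is to show that its complement fibers in punctured
curves over a configuration space. For this Li and Roushon compactify
the fibers, compute several Jacobians and apply Thom's First Isotopy
Lemma. Amend, Deligne and R\"ohrle had obtained the same fibration
(\cite{ADR20}, Theorem 2). Their shorter argument also compactifies
the fibers, and then uses B\'ezout's theorem and a relative form of
Ehresmann's theorem.

Here all these steps are replaced by a change of generators in a group
presentation. The only result we import is the classical one that
$\AB$ is virtually poly-free, because it contains a pure braid group
with finite index. The topological proof also ends with the
poly-freeness of this pure braid group.

\begin{thm}[Li--Roushon]\label{main}
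For every $n\geq 3$, the group $\AtB$ has a poly-free subgroup of
finite index.
\end{thm}

\begin{proof}
Sending $s_1'$ to $s_1$, and every other generator to itself, respects
the defining relations. This gives a surjective homomorphism
$$f:\AtB\to\AB,$$
whose kernel is free by Proposition \ref{split} below. By Theorem
\ref{classical}, $\AB$ has a subgroup $H$ of finite index with a chain
$1=H_0\trianglelefteq\cdots\trianglelefteq H_k=H$ whose quotients are
free. Then $f^{-1}(H)$ has finite index in $\AtB$, and the quotients of
the chain
$$1\trianglelefteq f^{-1}(H_0)\trianglelefteq f^{-1}(H_1)
\trianglelefteq\cdots\trianglelefteq f^{-1}(H_k)$$
are the free groups $\ker f,\ H_1/H_0,\ \dots,\ H_k/H_{k-1}$.
\end{proof}

\begin{rem}
The theorem remains true if the free quotients are required to have
finite rank; see Corollary \ref{ranks}. The topological proof has a
different by-product, namely the $K(\pi,1)$ theorem of \cite{CMS10}.
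We neither use nor reprove that theorem.
\end{rem}

\section{A semidirect product}

This section identifies the kernel of $f$. Put
$$\rho=s_1s_2\cdots s_{n-1}t\in\AB.$$

\begin{prop}\label{split}
There is an isomorphism $\AtB\simeq F\rtimes\AB$ under which $f$ is
the projection to $\AB$. Here $F$ is a free group with a basis
$\{g_i\}_{i\in\Z}$ such that $\rho g_i\rho^{-1}=g_{i+1}$.
\end{prop}

\begin{rem}
The model for Proposition \ref{split} is the theorem of Perron and
Vannier (\cite{PV96}) that the Artin group of type $D_n$ is a
semidirect product of a free group and the braid group. We follow its
treatment by Crisp and Paris (\cite{CP05}), who place it with index
two in the semidirect product of a free product of $n$ groups of order
two and the braid group. The corresponding overgroup of $\AtB$, called
$G$ below, is Allcock's orbifold braid group (\cite{All02}). Lemma
\ref{cyclic} is a form of the presentation of Kent and Peifer
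(\cite{KP02}), and Lemma \ref{action} is Artin's action of the braid
group (\cite{Art47}), repeated periodically. Our contribution is the
observation that, once $\rho$ is taken as a generator, the defining
relations of $G$ become the formulas of this periodic action. We do
not know an earlier statement of the proposition.
\end{rem}

The classical facts that we quote are collected in the next theorem.
They are not used in the proof of Proposition \ref{split}. Write
$\sigma_1,\dots,\sigma_n$ for the standard generators of the braid
group on $n+1$ strands, and $P_k$ for the pure braid group on $k$
strands.

\begin{thm}\label{classical}
{\rm (a) (\cite{Bri73}; see also \cite{KP02})} The assignment
$s_i\mapsto\sigma_i$, $t\mapsto\sigma_n^2$ identifies $\AB$ with the
group of braids on $n+1$ strands whose permutation fixes $n+1$. In
particular, $\AB$ contains $P_{n+1}$ with index $n!$.

{\rm (b) (\cite{Art47}, \cite{FN62})} Forgetting the last strand is a
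surjection $P_{k+1}\to P_k$ whose kernel is free of rank $k$. In
particular, $P_{n+1}$ is poly-free.
\end{thm}

The following refinement is not needed for Theorem \ref{main}.

\begin{cor}\label{ranks}
$\AtB$ has a poly-free subgroup of index $n!$, with successive
quotients of ranks $n+1,n,\dots,2$.
\end{cor}

\begin{proof}
The element $z=\rho^n=(\sigma_1\cdots\sigma_{n-1}\sigma_n^2)^n$ is the
full twist. It is central, lies in $P_{n+1}$, and maps to a generator
of $P_2\simeq\Z$. Hence
$P_{n+1}/\langle z\rangle\simeq\ker(P_{n+1}\to P_2)$, and this group
is poly-free with quotients of ranks $n,\dots,2$. By Proposition
\ref{split}, the kernel of $f^{-1}(P_{n+1})\to P_{n+1}/\langle z\rangle$ is
$$F\rtimes\langle z\rangle=
\langle z,\ g_i\ (i\in\Z)\ |\ zg_iz^{-1}=g_{i+n}\rangle,$$
which is free on $z,g_1,\dots,g_n$.
\end{proof}

We now prepare the proof of the proposition. Let
$$E=\langle x_i\ (i\in\Z)\ |\ x_i^2=1\rangle$$
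be the free product of infinitely many groups of order two, and let
$\tau$ be its automorphism $x_i\mapsto x_{i+1}$. For $j\in\Z$, define
$\alpha_j:E\to E$ by
$$x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}x_ix_{i+1}
\qquad\text{for all } i\equiv j\pmod n,$$
the other generators being fixed. This is an automorphism, whose
inverse is given on the same pairs by $x_i\mapsto x_ix_{i+1}x_i$,
$x_{i+1}\mapsto x_i$.

Two lemmas are needed. By the {\it braid relations} we mean the
defining relations of $\AB$ that do not involve $t$.

\begin{lemma}\label{cyclic}
$\AB$ is presented by the generators $s_1,\dots,s_{n-1},\rho$, the
braid relations, and the relations
\begin{equation}\label{rot}
\rho s_i\rho^{-1}=s_{i+1}\quad(1\leq i\leq n-2),\qquad
\rho^2s_{n-1}\rho^{-2}=s_1.
\end{equation}
In particular, $s_1$ and $\rho$ generate $\AB$, and $\rho^n$ commutes
with $s_1$.
\end{lemma}

\begin{lemma}\label{action}
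There is an action of $\AB$ on $E$ in which $\rho$ acts as $\tau$, and
$s_j$ acts as $\alpha_j$ for $1\leq j\leq n-1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cyclic}]
Put $d=s_1\cdots s_{n-1}$ and replace the generator $t$ by $\rho=dt$.
For $i\leq n-2$ the braid relations give $ds_id^{-1}=s_{i+1}$, so the
relation $ts_i=s_it$ is equivalent to $\rho s_i\rho^{-1}=s_{i+1}$.

Assume these relations, and put $u=s_1\cdots s_{n-2}$ and
$v=s_2\cdots s_{n-1}$. Then $du=vd$ and $\rho u=v\rho$, whence
$$(vu)s_{n-1}=vd=du=s_1(vu),\qquad
\rho^2=\rho us_{n-1}t=v\rho s_{n-1}t=vu(s_{n-1}t)^2.$$
So the last relation of \eqref{rot} says that $(s_{n-1}t)^2$ commutes
with $s_{n-1}$. This is the remaining defining relation
$(s_{n-1}t)^2=(ts_{n-1})^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{action}]
We check the relations of Lemma \ref{cyclic}. Those in \eqref{rot}
hold because $\tau\alpha_j\tau^{-1}=\alpha_{j+1}$ and
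$\alpha_{n+1}=\alpha_1$. For the braid relations, let
$1\leq j<k\leq n-1$. If $k>j+1$, then $\alpha_j$ and $\alpha_k$
involve disjoint sets of generators, so they commute. If $k=j+1$,
consider the triples $(a,b,e)=(x_i,x_{i+1},x_{i+2})$ with
$i\equiv j\pmod n$, which are disjoint since $n\geq3$. Both
$\alpha_j\alpha_k\alpha_j$ and $\alpha_k\alpha_j\alpha_k$ send each
such triple to $(e,\,ebe,\,ebabe)$ and fix all other generators.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Let $G=\AtB\rtimes\langle c\rangle$, where $c$ has order two and acts
by the symmetry of the diagram that exchanges $s_1$ and $s_1'$.
Eliminate the generator $s_1'=cs_1c$. Its relations with
$s_2,\dots,s_{n-1},t$ are redundant, being the conjugates by $c$ of
those of $s_1$. Thus $G$ is obtained from $\AB$ by adding a generator
$c$ and the relations
\begin{equation}\label{G}
c^2=1,\qquad [s_j,c]=1\ \ (2\leq j\leq n-1),\qquad [t,c]=1,\qquad
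[s_1,cs_1c]=1.
\end{equation}

We claim that $E\rtimes\AB$, formed with the action of Lemma
\ref{action}, has the same presentation. As $\rho$ and $s_1$ generate
$\AB$, this semidirect product is obtained from $\AB$ by adding the
generators $x_i$ and, for all $i\in\Z$, the relations
$$x_i^2=1,\qquad \rho x_i\rho^{-1}=x_{i+1},\qquad
R_i:\ s_1x_is_1^{-1}=\alpha_1(x_i).$$
Write $c=x_1$. The second family merely defines
$x_i=\rho^{i-1}c\rho^{1-i}$, and the first then reduces to $c^2=1$.
Since $\rho^n$ commutes with $s_1$, conjugation by $\rho^n$ turns
$R_i$ into $R_{i+n}$. It is therefore enough to keep the $n$
consecutive relations $R_{3-n},\dots,R_0,R_1,R_2$. We rewrite them in
turn.

\begin{enumerate}
\item For $2\leq j\leq n-1$, the relation $R_{2-j}$ is
$[s_1,x_{2-j}]=1$. Conjugated by $\rho^{j-1}$, it becomes $[s_j,c]=1$.

\item $R_1$ is $s_1cs_1^{-1}=\rho c\rho^{-1}$. It says that $c$
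commutes with $s_1^{-1}\rho=s_2\cdots s_{n-1}t$. Given (1), this is
equivalent to $[t,c]=1$.

\item $R_2$ is $s_1x_2s_1^{-1}=x_2x_1x_2$. Given $R_1$, that is,
$s_1x_1s_1^{-1}=x_2$, it says that $s_1$ commutes with
$x_1x_2=cs_1cs_1^{-1}$. This is equivalent to $[s_1,cs_1c]=1$.
\end{enumerate}

We have arrived exactly at \eqref{G}. Hence $G\simeq E\rtimes\AB$, by
an isomorphism that fixes $s_1,\dots,s_{n-1},t$ and sends $c$ to $x_1$.

The subgroup $\AtB$ is the kernel of the projection
$G\to\langle c\rangle$, which kills $\AB$ and sends every $x_i$ to
$c$. So $\AtB\simeq F\rtimes\AB$, where $F\subset E$ consists of the
words of even length. The projection to $\AB$ sends $s_1'=x_1s_1x_1$
to $s_1$, and therefore equals $f$.

It remains to see that $F$ is free. Substituting $x_i=x_0y_i$ for
$i\neq0$ gives
$$E=\langle x_0,\ y_i\ (i\neq 0)\ |\ x_0^2=1,\ x_0y_ix_0^{-1}=y_i^{-1}\rangle.$$
This is the semidirect product of the free group on the $y_i$ and
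$\langle x_0\rangle$, so the $y_i$ form a basis of $F$. Setting
$y_0=1$, we pass to the basis $g_i=y_i^{-1}y_{i+1}=x_ix_{i+1}$
$(i\in\Z)$, which satisfies $\rho g_i\rho^{-1}=g_{i+1}$.
\end{proof}

\begin{thebibliography}{60}

\bibitem{All02}
D. Allcock,
\newblock Braid pictures for Artin groups,
\newblock {\em Trans. Amer. Math. Soc.} 354 (2002), no. 9, 3455--3474.

\bibitem{ADR20}
N. Amend, P. Deligne and G. R\"ohrle,
\newblock On the $K(\pi,1)$-problem for restrictions of complex
reflection arrangements,
\newblock {\em Compos. Math.} 156 (2020), no. 3, 526--532.

\bibitem{Art47}
E. Artin,
\newblock Theory of braids,
\newblock {\em Ann. of Math.} (2) 48 (1947), 101--126.

\bibitem{Bes99}
M. Bestvina,
\newblock Non-positively curved aspects of Artin groups of finite type,
\newblock {\em Geom. Topol.} 3 (1999), 269--302.

\bibitem{BMP19}
R. Blasco-Garc\'{\i}a, C. Mart\'{\i}nez-P\'erez and L. Paris,
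\newblock Poly-freeness of even Artin groups of FC type,
\newblock {\em Groups Geom. Dyn.} 13 (2019), no. 1, 309--325.

\bibitem{Bri73}
E. Brieskorn,
\newblock Sur les groupes de tresses [d'apr\`es V. I. Arnol'd],
\newblock S\'eminaire Bourbaki (1971/72), Exp. No. 401, Lecture Notes
in Math. 317, Springer, Berlin, 1973, 21--44.

\bibitem{CMS10}
F. Callegaro, D. Moroni and M. Salvetti,
\newblock The $K(\pi,1)$ problem for the affine Artin group of type
$\widetilde B_n$ and its cohomology,
\newblock {\em J. Eur. Math. Soc.} 12 (2010), 1--22.

\bibitem{CP05}
J. Crisp and L. Paris,
\newblock Artin groups of type $B$ and $D$,
\newblock {\em Adv. Geom.} 5 (2005), 607--636.

\bibitem{FN62}
E. Fadell and L. Neuwirth,
\newblock Configuration spaces,
\newblock {\em Math. Scand.} 10 (1962), 111--118.

\bibitem{Fle25}
J. Flechsig,
\newblock Braid groups and mapping class groups for 2-orbifolds,
\newblock {\em Bull. Sci. Math.} 204 (2025), Paper No. 103705.

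\bibitem{KP02}
R. P. Kent IV and D. Peifer,
\newblock A geometric and algebraic description of annular braid groups,
\newblock {\em Internat. J. Algebra Comput.} 12 (2002), 85--97.

\bibitem{LR24}
L. Li and S. K. Roushon,
\newblock The affine Artin group of type $\widetilde B_n$ is virtually
poly-free,
\newblock arXiv:2403.09533.

\bibitem{Ngu83}
V. D. Nguyen,
\newblock The fundamental groups of the spaces of regular orbits of
the affine Weyl groups,
\newblock {\em Topology} 22 (1983), 425--435.

\bibitem{PV96}
B. Perron and J. P. Vannier,
\newblock Groupe de monodromie g\'eom\'etrique des singularit\'es simples,
\newblock {\em Math. Ann.} 306 (1996), 231--245.

\bibitem{Rou21}
S. K. Roushon,
\newblock Configuration Lie groupoids and orbifold braid groups,
\newblock {\em Bull. Sci. Math.} 171 (2021), Paper No. 103028.

\bibitem{Wu22}
X. Wu,
\newblock Poly-freeness of Artin groups and the Farrell-Jones Conjecture,
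\newblock {\em J. Group Theory} 25 (2022), no. 1, 11--24.

\end{thebibliography}

\end{document}
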